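\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gabs}{\mathrm{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\ini}{in}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{countinglemma}[theorem]{Counting lemma}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting parameters in Galois specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many parameters must a family of covers have if every extension of number fields of a given type is one of its specializations? We give three unconditional answers. For extensions of degree $n$, at least $(n-1)/4$ parameters are needed. For Galois extensions whose group contains $(\Zz/p\Zz)^r$, at least $r-r/p$ are needed, so that the arithmetic dimension of finite groups is unbounded. For the group $(\Zz/2\Zz)^r$ the least number is $r/2+O(\log r)$, asymptotically half the essential dimension. The lower bounds come from one wildly ramified place. They rest on a count of the leading digits of the points of a subvariety of a torus, which is uniform in the local field.
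\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We prove three results about the size of a family of covers whose specializations exhaust a class of field extensions. A \emph{$k$-family with $d$ parameters} is a finite \'etale morphism $f:X\to B$, where $B$ is a possibly reducible $k$-variety of dimension $\leq d$. For instance, a polynomial $P(T_1,\ldots,T_d,Y)$, of any degree in $Y$, defines such a family.

Over a PAC field one parameter is enough. D\`ebes and Legrand \cite{DL} show that, in characteristic $0$, each extension of degree $n\geq 2$ of such a field is a specialization of $Y^n-Y-T$ (see also \cite{BS}). Our first result says that for number fields the number of parameters must grow linearly with $n$.

\medskip
\noindent
{\bf Theorem 1} (corollary \ref{cor:Sn})
{\it Let $f:X\to B$ be a family with $d$ parameters over a number field $k$, and let $n\geq 4d+2$. Let $K\supset k$ be a number field having a place above $2$ of sufficiently large local degree (depending only on $f$). Then $K$ has infinitely many extensions of degree $n$, with group $S_n$, that lie in the splitting field of no specialization of $f$ at a point of $B(K)$. The same holds for the field $K$ obtained by adjoining to $k$ all roots of unity of odd order.}
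\medskip

The second result deals with an arbitrary finite group $G$. Its \emph{arithmetic dimension} $\ad_k(G)$ over a number field $k$ is the least $d$ for which some Galois $k$-family of group $G$ with $d$ parameters has the following property: for every finite extension $L/k$, every Galois extension of $L$ of group $G$ is a specialization at an $L$-point. The notion goes back to O'Neil \cite{ON}. If all overfields $L$ of $k$ and all Galois algebras are allowed, one obtains the essential dimension $\ed_k(G)$ of Buhler and Reichstein \cite{BR}. Hence $\ad_k(G)\leq \ed_k(G)$.

\medskip
\noindent
{\bf Theorem 2} (corollary \ref{cor:G})
{\it If $G$ contains $(\Zz/p\Zz)^r$ for a prime $p$, then $\ad_k(G)\geq r-r/p$ for every number field $k$.}
\medskip

Thus $(n-1)/4\leq \ad_k(S_n)\leq n-3$ for $n\geq 5$. If $r<p$ and $k$ contains the $p$-th roots of unity, then $(\Zz/p\Zz)^r$ has arithmetic dimension exactly $r$, which is also its essential dimension.

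Our third result shows that for $p=2$ the term $r/p$ cannot be removed, and that theorem 2 is asymptotically optimal.

\medskip
\noindent
{\bf Theorem 3} (corollary \ref{cor:two})
{\it For every number field $k$ and every $r\geq 1$,
$$\lceil r/2\rceil\ \leq\ \ad_k\big((\Zz/2\Zz)^r\big)\ \leq\ \lceil r/2\rceil+2\log_2 r .$$}

Lower bounds for the essential dimension are proved over function fields of large transcendence degree, and they do not restrict the specializations over number fields. For these, K\"onig, Legrand and Neftin \cite{KLN} used tamely ramified primes to show that finitely many covers of $\Pp^1$ never suffice when $G$ has a non-cyclic abelian subgroup. Such primes cannot give more. Indeed K\"onig and Neftin \cite{KN} proved that, for every $G$, two parameters account for the local extensions at all but finitely many places. To our knowledge, no group was known to have arithmetic dimension larger than $2$.

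We work at the places which that theorem leaves out. The idea is easiest to see over the unramified extension $F$ of $\Qq_2$ with residue field $\Ff_q$. There are about $q^r$ tuples of $r$ square classes in $F$. Up to a bounded ambiguity, the square class of an element is determined by its two leading $2$-adic digits. On a variety of dimension $d$ in $\Gm^r$, the two leading digits of the coordinates take only $O(q^{2d})$ values. Letting $q$ grow forces $2d\geq r$.

For integral points, the estimate just used is of the kind proved by Serre \cite{Se81} and Oesterl\'e \cite{Oe}. Our \emph{counting lemma} extends it to points of arbitrary valuation, with constants independent of the field. The reduction to elementary abelian subgroups follows \cite{BR}. Kummer classes in residue characteristic $p$ were used to bound essential dimension by Farb, Kisin and Wolfson \cite{FKW}, who work with imperfect residue fields.

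In theorems 1 and 2 the number field is allowed to grow with the family. We do not know whether the number of parameters is unbounded when only the extensions of $\Qq$ itself have to be realized.

The counting lemma is proved in \S\ref{sec:counting}. In \S\ref{sec:fields} we apply it over complete fields and then pass to hilbertian fields. The three theorems are deduced in \S\ref{sec:applications}. The upper bound in theorem 3 uses Kai's theorem on linear patterns of primes in number fields \cite{Kai}; nothing else in the paper depends on it.

\section{The counting lemma}\label{sec:counting}

\subsection{Notation}

All base fields have characteristic $0$. The absolute Galois group of $L$ is written $\Gabs_L$, and $\mu_p$ is the group of $p$-th roots of unity. A \emph{$k$-variety} is a reduced separated $k$-scheme of finite type.

\subsubsection{Families and specializations}\label{sss:families}
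Let $f:X\to B$ be a $k$-family, $L$ an overfield of $k$ and $t\in B(L)$. The \emph{specialization} of $f$ at $t$ is the \'etale $L$-algebra of the fiber $f^{-1}(t)$. Its \emph{splitting field} is the compositum of the Galois closures of its factors.

A finite disjoint union of families with $d$ parameters again has $d$ parameters. So there is no loss in assuming $f$ \'etale. Given any finite morphism, one can stratify the base so that its reduced pull-back to each stratum is \'etale. In particular our lower bounds also apply when specializations at branch points are allowed.

A \emph{Galois family of group $G$} is a $G$-torsor $Z\to B$. A point $z\in Z(\overline L)$ above $t\in B(L)$ defines a homomorphism $\varphi_t:\Gabs_L\to G$ by $\sigma(z)=z\cdot\varphi_t(\sigma)$. Suppose that $\varphi_t$ takes its values in a subgroup $H$. Then the image of $z$ in $Z/H$ is $L$-rational, and the $H$-torsor $Z\to Z/H$ specializes to $\varphi_t$ at that point. This is the only form of the twisting argument of \cite{DL} that we need.

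\subsubsection{Leading digits}
Let $F$ be a field with a discrete valuation $v:F^\times\to\Zz$. Denote its ring by $O$ and its residue field by $\kappa$, and fix a uniformizer $\pi$. Fix also an integer $m\geq 1$ and put $R=O/\pi^mO$. The \emph{angular component} is the homomorphism
$$\ac:F^\times\to R^\times,\qquad \ac(u)=\pi^{-v(u)}u \bmod \pi^m .$$
It is applied to tuples coordinate by coordinate. For $I\subset\{1,\ldots,r\}$, the subtuple of $x=(x_1,\ldots,x_r)$ indexed by $I$ is written $x_I$. For $w\in\Zz^r$ we put $\pi^wx=(\pi^{w_1}x_1,\ldots,\pi^{w_r}x_r)$.

\subsection{The counting lemma}

\subsubsection{Statement}
The lemma says that the leading digits of a point on a variety of dimension $d$ are nearly determined by those of $d$ of its coordinates.

\begin{countinglemma}\label{lem:count}
Let $V\subset\Gm^r$ be an irreducible closed $k$-subvariety of dimension $d$. There is a constant $c$, depending only on $V$, with the following property. For every discretely valued field $F\supset k$ and all $\pi$ and $m$ as above, there are sets $\Sigma_I\subset R^r$, indexed by the subsets $I\subset\{1,\ldots,r\}$ of cardinality $d$, such that

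\smallskip
{\rm (a)} $\ac(V(F))$ is contained in the union of the $\Sigma_I$,

{\rm (b)} each fiber of the projection $\Sigma_I\to R^I$ has at most $(2m)^c$ elements.
\end{countinglemma}

\subsubsection{Proof}\label{sss:proof}
Let $|I|=d$ and $j\notin I$. The functions $x_I,x_j$ are algebraically dependent on $V$, so some non-zero $P_{I,j}\in k[x_I,x_j]$ vanishes on $V$. Let $\delta\geq 1$ bound the total degrees of these finitely many polynomials, and let $N$ bound their numbers of monomials.

Call a polynomial over $O$ \emph{primitive} if one of its coefficients is a unit. For $w\in\Zz^r$, let $P_{I,j}^w$ be the primitive polynomial obtained by multiplying $P_{I,j}(\pi^wx)$ by a power of $\pi$. Each of its non-zero coefficients is a non-negative power of $\pi$ times a unit which does not depend on $w$. Therefore
\begin{equation}\label{eq:finite}
\#\{P_{I,j}^w \bmod \pi^{\delta m+1}\ :\ w\in\Zz^r\}\ \leq\ (\delta m+2)^N .
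\end{equation}

Let $Q\in O[x_I,x_j]$ be primitive of degree $\leq\delta$, and let $a\in O^r$. Write
$$Q(a+\pi^mT)=\pi^\nu Q_a(T)$$
with $Q_a$ primitive, and let $\ini_a(Q)\in\kappa[T_I,T_j]$ be the reduction of $Q_a$. Since $Q(a+T)$ is primitive, we have $\nu\leq\delta m$. Hence $\ini_a(Q)$ depends only on $Q$ modulo $\pi^{\delta m+1}$.

Say that $a$ is \emph{critical} for $Q$ if the variable $T_j$ occurs in $\ini_a(Q)$. Changing $a$ modulo $\pi^m$ only translates the variables, so this is a property of the class of $a$ in $R^r$. Define
$$\Sigma_I=\{a\in R^r:\ \text{for each } j\notin I,\ a \text{ is critical for some } P_{I,j}^w\}.$$

\smallskip
\emph{Proof of {\rm (b)}.} Fix $j$, $Q$ and $a_I\in O^I$. Give $F(T_I)$ the Gauss valuation and extend it to an algebraic closure. The non-zero polynomial $g(x_j)=Q(a_I+\pi^mT_I,x_j)$ has at most $\delta$ roots $\xi$ there. If $v(a_j-\xi)<m$ for all of them, then in
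$$g(a_j+\pi^mT_j)=g(a_j)\prod_\xi\Big(1+\frac{\pi^m}{a_j-\xi}\,T_j\Big)$$
the constant term has strictly smaller valuation than all other coefficients, and $a$ is not critical for $Q$. So at most $\delta$ classes $a_j\in R$ make $a$ critical for $Q$. By \eqref{eq:finite}, each fiber of $\Sigma_I\to R^I$ has at most $(\delta(\delta m+2)^N)^{r}$ elements. This is at most $(2m)^c$ for some $c$ depending only on $\delta$, $N$ and $r$.

\smallskip
\emph{Proof of {\rm (a)}.} Let $u\in V(F)$ and write $u=\pi^wa$ with $a\in(O^\times)^r$. Let $V'$ be an irreducible component of $V\otimes_kF$ through $u$; it has dimension $d$. Consider the functions
$$\tau_i=\frac{\pi^{-w_i}x_i-a_i}{\pi^m}\qquad(1\leq i\leq r)$$
on $V'$ and the domain $A=O[\tau_1,\ldots,\tau_r]$, whose fraction field is $F(V')$. The $\tau_i$ vanish at $u$. Evaluation at $u$ thus maps $A$ to $O$, and $\pi$ is not a unit of $A$.

Let $\mathfrak p$ be a minimal prime over $\pi A$. It has height $1$. By the dimension formula for domains of finite type over a discrete valuation ring \cite[theorem 15.6]{Ma}, the domain $A/\mathfrak p$ has transcendence degree $d$ over $\kappa$. It is generated by the images $\overline\tau_i$ of the $\tau_i$. So there is a set $I$ of cardinality $d$ such that the $\overline\tau_i$ with $i\in I$ are algebraically independent over $\kappa$.

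Let $j\notin I$ and $Q=P^w_{I,j}$. We have $Q(a+\pi^m\tau)=0$ in $A$, hence $Q_a(\tau)=0$. The non-zero polynomial $\ini_a(Q)$ therefore vanishes at $(\overline\tau_I,\overline\tau_j)$. By the choice of $I$, it must involve $T_j$. Thus $\ac(u)\in\Sigma_I$. \qed

\section{From complete fields to hilbertian fields}\label{sec:fields}

In \S\ref{ss:kummer} and \S\ref{ss:general}, $p$ is a prime, $k$ is a field containing $\mu_p$, and $d,r$ are non-negative integers such that
\begin{equation}\label{eq:dr}
pd<(p-1)r .
\end{equation}
We consider complete discretely valued fields $F\supset k$ whose residue field $\kappa$ is perfect of characteristic $p$. The degree $[F:\Qq_p]$ is finite if $\kappa$ is finite, and infinite otherwise.

\subsection{Kummer families}\label{ss:kummer}

We identify homomorphisms $\Gabs_F\to\mu_p^r$ with elements of $(F^\times/F^{\times p})^r$.

\begin{proposition}\label{prop:kummer}
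Let $Z\to B$ be a Galois $k$-family of group $\mu_p^r$ with $d$ parameters, and assume \eqref{eq:dr}. There is an integer $n_0$ such that, for every $F$ as above with $n_0\leq[F:\Qq_p]\leq\infty$, the specialization map
$$B(F)\to (F^\times/F^{\times p})^r$$
is not surjective.
\end{proposition}

\begin{proof}
By Kummer theory and noetherian induction, $B$ is a finite union of irreducible locally closed subvarieties, on each of which the torsor has equations $y_i^p=u_i$ ($1\leq i\leq r$) with invertible functions $u_i$. The closures of the images of the maps $(u_1,\ldots,u_r)$ are finitely many irreducible subvarieties $V\subset\Gm^r$ of dimension $\leq d$. Every specialization is the class of a point of some $V(F)$.

Let $e=v(p)$. Since $\mu_p\subset F$, the number $e'=e/(p-1)$ is an integer. Take
$$m=pe'=e+e',$$
and let $\Sigma\subset R^r$ be the union of all the sets $\Sigma_I$ that lemma \ref{lem:count} attaches to the varieties $V$. Suppose that the class of $a\in(O^\times)^r$ is a specialization. Then $a=ub^p$ with $u\in V(F)$ for some $V$ and $b\in(F^\times)^r$. Applying $\ac$ gives
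\begin{equation}\label{eq:omega}
a\bmod\pi^m\ \in\ \Omega:=\Sigma\cdot(R^{\times p})^r .
\end{equation}
It is enough to show that \eqref{eq:omega} fails for some $a$. We use the congruence
\begin{equation}\label{eq:power}
(1+y)^p\equiv1\pmod{\pi^m}\qquad\text{if } v(y)\geq e',
\end{equation}
which is clear from the binomial formula.

\smallskip
\emph{Finite residue field.} Let $q=|\kappa|$ and $n=[F:\Qq_p]$, so that $q^e=p^n$ and $m\leq 2n$. By \eqref{eq:power}, the $p$-th power map on $R^\times$ has a kernel of order at least $q^{m-e'}=q^e$. So $R^{\times p}$ has index at least $q^e$ in $R^\times$. By lemma \ref{lem:count}(b), we have $|\Sigma|\leq C(2m)^cq^{dm}$, with $C$ and $c$ depending only on the family. The proportion of elements of $(R^\times)^r$ that lie in $\Omega$ is therefore at most
$$C(2m)^c\,q^{dm-er}=C(2m)^c\,q^{e'(pd-(p-1)r)}\leq C(4n)^c\,p^{-n/(p-1)} .$$
This is less than $1$ for $n$ large.

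\smallskip
\emph{Infinite residue field.} We replace cardinalities by dimensions. Let $F'$ be the completion of the maximal unramified extension of $F$. It has residue field $\overline\kappa$, and $\pi$ is still a uniformizer. Form $R$, $\Sigma$ and $\Omega$ over $F'$. As $V(F)\subset V(F')$, condition \eqref{eq:omega} remains necessary.

The Teichm\"uller expansion $\sum_i[c_i]\pi^i$ identifies $R$ with $\overline\kappa^{\,m}$. Each digit of a sum or of a product is a polynomial over $\overline\kappa$ in $p$-power roots of the digits of the two terms (see \cite[\S1]{Se61}). Maps given by such expressions are continuous for the Zariski topology and do not increase dimension.

Whether a point $a$ is critical for a given $Q$ is decided by the valuations, truncated at $\delta m+1$, of the coefficients of $Q(a+\pi^mT)$. This is a constructible condition on the digits of $a$. By \eqref{eq:finite}, only finitely many $Q$ are involved, so each $\Sigma_I$ is constructible. By lemma \ref{lem:count}(b), it follows that $\dim\Sigma\leq dm$.

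By \eqref{eq:power}, the $p$-th power of a unit of $R$ depends only on its first $e'$ digits. So the Zariski closure of $\Omega$ in $\overline\kappa^{\,rm}$ has dimension at most
$$dm+re'=e'(pd+r)<e'pr=rm .$$
Since $\kappa$ is infinite, the tuples of units with all digits in $\kappa$ are Zariski-dense in $\overline\kappa^{\,rm}$. They come from $(O^\times)^r$, and one of them is not in $\Omega$.
\end{proof}

\subsection{Arbitrary families}\label{ss:general}

\begin{corollary}\label{cor:local}
Let $f:X\to B$ be any $k$-family with $d$ parameters, and assume \eqref{eq:dr}. There is an integer $n_0$ with the following property. For every $F$ as above with $n_0\leq[F:\Qq_p]\leq\infty$, there is a continuous homomorphism $\rho:\Gabs_F\to\mu_p^r$ such that the fixed field of $\ker\rho$ lies in the splitting field of no specialization of $f$ at a point of $B(F)$.
\end{corollary}

\begin{proof}
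On a connected component $B'$ of $B$ the family has constant degree, say $N$. Let $Z\to B'$ be the associated $S_N$-torsor. For each subgroup $H\subset S_N$ and each homomorphism $\chi:H\to\mu_p^r$, push out the $H$-torsor $Z\to Z/H$ along $\chi$. The disjoint union of these torsors, over the finitely many triples $(B',H,\chi)$, is a Galois family of group $\mu_p^r$ with $d$ parameters. Apply proposition \ref{prop:kummer} to it, and let $\rho$ be a homomorphism which is not one of its specializations.

Let $t\in B'(F)$ and let $H$ be the image of $\varphi_t:\Gabs_F\to S_N$. The splitting field of the specialization of $f$ at $t$ is the fixed field of $\ker\varphi_t$. If it contained that of $\ker\rho$, we would have $\rho=\chi\circ\varphi_t$ for some $\chi:H\to\mu_p^r$. By \S\ref{sss:families}, $\rho$ would then be a specialization at an $F$-point of $Z/H$, contrary to its choice.
\end{proof}

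\subsection{Hilbertian fields}

To globalize we use the classical solution of the Grunwald problem for symmetric groups.

\begin{lemma}\label{lem:grunwald}
Let $K$ be a hilbertian field and $F$ its completion at a discrete valuation. Let $\rho:\Gabs_F\to S_n$ be a continuous homomorphism, with $n\geq2$. There are infinitely many Galois extensions $M/K$ with an isomorphism $\Gal(M/K)\simeq S_n$ under which the restriction $\Gabs_F\to\Gal(M/K)$ becomes $\rho$.
\end{lemma}

\begin{proof}
The \'etale algebra attached to $\rho$ is $F[Y]/(Q)$ for some monic separable $Q$ of degree $n$. By Krasner's lemma, all monic polynomials of degree $n$ close to $Q$ define the same algebra. Hilbert subsets of $K^n$ are dense in $F^n$ \cite[lemma 3.4]{Ge}. So one of these polynomials has coefficients in $K$ and has group $S_n$ over any finite extension of $K$ given in advance. Take for $M$ its splitting field, with the roots suitably numbered.
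\end{proof}

\section{Applications}\label{sec:applications}

Each subsection below proves one of the theorems of \S\ref{sec:intro}.

\subsection{Extensions of degree $n$}

\begin{corollary}\label{cor:Sn}
Let $f:X\to B$ be a $k$-family with $d$ parameters. There is an integer $n_0$, depending only on $f$, with the following property. Let $K\supset k$ be a hilbertian field with a discrete valuation whose residue field is perfect of characteristic $2$, and whose completion $F$ satisfies $n_0\leq[F:\Qq_2]\leq\infty$. Then for each $n\geq4d+2$ there are infinitely many extensions $E/K$ of degree $n$ such that

\smallskip
{\rm (i)} the Galois closure of $E/K$ has group $S_n$,

{\rm (ii)} $E$ lies in the splitting field of no specialization of $f$ at a point of $B(K)$.
\end{corollary}

\begin{proof}
Apply corollary \ref{cor:local} with $p=2$ and $r=2d+1$. Embed $\mu_2^r$ in $S_n$ by means of $r$ disjoint transpositions, and apply lemma \ref{lem:grunwald} to the homomorphism $\rho$ so obtained. Let $E\subset M$ be the fixed field of $S_{n-1}$.

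If $E$ lay in the splitting field of the specialization at $t\in B(K)$, then so would its Galois closure $M$. Extend scalars to $F$. The field $MF$, which is the fixed field of $\ker\rho$, would lie in the splitting field of the specialization at $t\in B(F)$. This contradicts the choice of $\rho$.
\end{proof}

Let $k$ be a number field. The corollary applies to every number field $K\supset k$ having a place above $2$ of degree at least $n_0$. It also applies to the field obtained by adjoining to $k$ all roots of unity of odd order. Indeed this field is abelian over $k$, hence hilbertian by Kuyk's theorem \cite[theorem 16.11.3]{FJ}. Moreover it is unramified over $k$ above $2$, with residue field $\overline{\Ff}_2$. This proves theorem 1.

For the same reasons the corollary applies to the cyclotomic $\Zz_3$-extension of $\Qq$. Over each of these infinite extensions $K$ one may take $k=K$. No enlargement of the field is then needed: a $K$-family that specializes to all extensions of $K$ of degree $n$ has at least $(n-1)/4$ parameters.

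\subsection{Arithmetic dimension}

\begin{corollary}\label{cor:G}
Let $k$ be a number field and $G$ a finite group containing $(\Zz/p\Zz)^r$. Let $f:X\to B$ be a $k$-family with $d<r-r/p$ parameters. There are a number field $L\supset k$ and a Galois extension $M/L$ of group $G$ that lies in the splitting field of no specialization of $f$ at a point of $B(L)$. In particular
$$\ad_k(G)\geq r-r/p .$$
\end{corollary}

\begin{proof}
Apply corollary \ref{cor:local} over $k(\mu_p)$. Choose a number field $K\supset k(\mu_p)$ having a completion $F$ of degree at least $n_0$ over $\Qq_p$, and let $\rho$ be as in that corollary. Fix embeddings $\mu_p^r\subset G\subset S_n$, and let $M/K$ be given by lemma \ref{lem:grunwald}.

Let $L$ be the fixed field of $G$ in $M$. The image of $\Gabs_F$ in $\Gal(M/K)$ lies in $G$, so $L\subset F$. A point of $B(L)$ is thus a point of $B(F)$. Since $MF$ is the fixed field of $\ker\rho$, the conclusion follows from the choice of $\rho$.
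\end{proof}

Here are some special cases.

\smallskip
(a) The group $S_n$ contains $(\Zz/2\Zz)^{\lfloor n/2\rfloor}$, and $\ed_k(S_n)\leq n-3$ for $n\geq 5$ \cite{BR}. So $(n-1)/4\leq\ad_k(S_n)\leq n-3$ for $n\geq5$. Similarly $\ad_k(A_n)\geq\lfloor n/4\rfloor$.

\smallskip
(b) Assume $\mu_p\subset k$ and $r<p$. The Kummer family gives $\ad_k((\Zz/p\Zz)^r)\leq r$, while $r-r/p>r-1$. So $\ad_k((\Zz/p\Zz)^r)=r$.

\smallskip
(c) If $\ad_k(G)\leq d$, then every abelian subgroup of $G$ is generated by $2d$ elements.

\subsection{Multiquadratic extensions}

We now construct a family which nearly attains the bound for $(\Zz/2\Zz)^r$. If the form $ax^2+by^2$ represents $g\neq 0$, then the square classes of $a$ and $b$ are those of $z$ and $g-z$ for a single parameter $z$. We group the $r$ classes in pairs. The task is to produce suitable values $g$ for all the pairs at once, using few parameters.

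\subsubsection{Primes in linear patterns}
The following statement is the form in which we use Kai's extension to number fields of the theorem of Green, Tao and Ziegler; see \cite[\S13]{Kai}, and \cite[\S1]{HSW} for the field $\Qq$. It comes from applying that theorem to the pairwise non-proportional forms $\lambda-e_j\mu$, with congruence conditions at the finite places of $S$ and sign conditions at the real ones.

\begin{theorem}[Kai]\label{thm:kai}
Let $L$ be a number field and $e_1,\ldots,e_N$ distinct integers. There is a finite set $S_0$ of places of $L$, containing the archimedean ones, with the following property. Let $S\supset S_0$ be finite, and let $t_v\in L_v\setminus\{e_1,\ldots,e_N\}$ for each $v\in S$. Then there are $S$-integers $\lambda$ and $\mu\neq0$ such that, for every $j$,

\smallskip
{\rm (i)} $\lambda-e_j\mu$ generates a non-zero prime ideal of the ring of $S$-integers,

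{\rm (ii)} $(\lambda-e_j\mu)/(t_v-e_j)$ is a square in $L_v$ for all $v\in S$.
\end{theorem}

We combine it with the reciprocity law, following the method of Colliot-Th\'el\`ene and Sansuc \cite{CTS} as it is used in \cite{HSW}.

\subsubsection{The construction}
Let $s\geq4$ and $h=\lfloor\log_2s\rfloor+1\geq3$. Choose distinct integers $e_J$, indexed by the non-empty subsets $J\subset\{1,\ldots,s\}$. For $1\leq i\leq s$ put
$$f_i(T)=\prod_{J\ni i}(T-e_J),\qquad g_i=\prod_{l=1}^h\frac{f_i(T_l)}{f_i(T'_l)} .$$
The $g_i$ are rational functions of $2h$ variables, and the $f_i$ have even degree.

\begin{proposition}\label{prop:represent}
Let $L$ be a number field and let $a_i,b_i\in L^\times$ for $1\leq i\leq s$. There are elements $t_l,t'_l\in L$ $(1\leq l\leq h)$, distinct from all the $e_J$, at which each $g_i$ takes a value represented over $L$ by $a_ix^2+b_iy^2$.
\end{proposition}

\begin{proof}
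Put $\delta_i=-a_ib_i$, and write Hilbert symbols $(\ ,\ )_v$ additively, with values in $\Ff_2$. By the Hasse--Minkowski theorem, it suffices to obtain
\begin{equation}\label{eq:goal}
(g_i,\delta_i)_v=(a_i,\delta_i)_v\qquad\text{for all $i$ and all places $v$}.
\end{equation}
Let $\Gamma=\Gal(L(\sqrt{\delta_1},\ldots,\sqrt{\delta_s})/L)$. For $J\subset\{1,\ldots,s\}$, let $\mathbf 1_J\in\Ff_2^s$ be its indicator vector. Let $S$ be a finite set of places containing the set $S_0$ of theorem \ref{thm:kai}, outside which $2$, the $a_i$, the $b_i$ and the non-zero differences $e_J-e_{J'}$ are units.

\smallskip
\emph{Step 1: local data.} We attach to each $v\in S$ and each $l\in\{1,\ldots,h\}$ a possibly empty set $J_{v,l}\subset\{1,\ldots,s\}$ and an element $x_{v,l}\in L_v^\times$ such that

\smallskip
(A) $(x_{v,l},\delta_i)_v=1$ for all $i\in J_{v,l}$,

(B) $\sum_l\mathbf 1_{J_{v,l}}=\big((a_i,\delta_i)_v\big)_{1\leq i\leq s}$ for each $v\in S$.

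\smallskip
Let $D$ be the set of $i$ with $(a_i,\delta_i)_v=1$. For $i\in D$, the character $(\,\cdot\,,\delta_i)_v$ of the finite group $L_v^\times/L_v^{\times2}$ is non-trivial. By averaging, some $x_{v,1}$ satisfies $(x_{v,1},\delta_i)_v=1$ for at least half of the $i\in D$. Let $J_{v,1}$ be the set of these $i$, and repeat with $D\setminus J_{v,1}$. As $s<2^h$, nothing is left after $h$ steps.

\smallskip
\emph{Step 2: parity.} We enlarge $S$, keeping (A) and (B), so as to have also

\smallskip
(C) for each $l$ and each non-empty $J$, the number $n(l,J)$ of places $v\in S$ with $J_{v,l}=J$ is even.

\smallskip
Let $J$ be one of the non-empty sets already used. By (A) and local class field theory, some element of $\Gamma$ changes the sign of $\sqrt{\delta_i}$ for all $i\in J$. By Chebotarev's theorem, there is a place $w\notin S$ at which these $\delta_i$ are all non-squares. A uniformizer $x$ at $w$ then satisfies $(x,\delta_i)_w=1$ for all $i\in J$.

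Take a partition $J=J'\sqcup J''$, with $J''$ possibly empty, and three distinct indices $l,l',l''$. Add $w$ to $S$, with the sets $J,J',J''$ in positions $l,l',l''$, the empty set in the other positions, and the element $x$ in all positions. Conditions (A) and (B) hold at $w$, both sides of (B) being zero. The operation changes the parity of $n(l,J)$, of $n(l',J')$ and, if $J''\neq\emptyset$, of $n(l'',J'')$. It changes no other parity.

Use this first with $J'$ and $J''$ non-empty. By descending induction on $|J|$, we make $n(l,J)$ even whenever $|J|\geq2$. Use it next with $J=J'=\{i\}$ and $l'=1$, to make $n(l,\{i\})$ even for all $l\neq1$. Finally sum (B) over $v\in S$. The right side gives $0$ by the reciprocity law, and the $i$-th coordinate of the left side is now $n(1,\{i\})$ modulo $2$. So (C) holds.

\smallskip
\emph{Step 3: local points.} Fix $l$. We choose $t_v,t'_v\in L_v$ for $v\in S$, distinct from all the $e_J$. If $J_{v,l}$ is empty, take $t_v=t'_v$. Otherwise take
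$$t_v=e_{J_{v,l}}+\varepsilon x_{v,l},\qquad t'_v=e_{J_{v,l}}+\varepsilon,$$
with $\varepsilon\in L_v^\times$ small. The ratio $(t_v-e_J)/(t'_v-e_J)$ equals $x_{v,l}$ if $J=J_{v,l}$, and is a square otherwise. By (A),
\begin{equation}\label{eq:ratio}
\big(f_i(t_v)/f_i(t'_v),\,\delta_i\big)_v=\mathbf 1_{J_{v,l}}(i)\qquad(v\in S).
\end{equation}
By (A) and (C), for every $J$ and every $i\in J$,
\begin{equation}\label{eq:sums}
\sum_{v\in S}(t_v-e_J,\delta_i)_v=\sum_{v\in S}(t'_v-e_J,\delta_i)_v .
\end{equation}

Let $\gamma_J\in\Gamma$ be the product over $v\in S$ of the local Artin symbols of $t'_v-e_J$. Choose distinct places $w_J\notin S$ with Frobenius $\gamma_J$, and let $S_l$ be the union of $S$ and these places. At $w=w_J$, take $t_w=t'_w=e_J+\pi_w$, where $\pi_w$ is a uniformizer. Then $(t_w-e_J,\delta_i)_w$ equals the right side of \eqref{eq:sums}, and $t_w-e_{J'}$ is a unit for $J'\neq J$. Hence, for every $J$ and every $i\in J$,
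\begin{equation}\label{eq:zero}
\sum_{v\in S_l}(t_v-e_J,\delta_i)_v=\sum_{v\in S_l}(t'_v-e_J,\delta_i)_v=0 .
\end{equation}

\smallskip
\emph{Step 4: global points.} Apply theorem \ref{thm:kai} to the points $(t_v)_{v\in S_l}$, and put $t_l=\lambda/\mu$. Let $i\in J$. The symbol $(\lambda-e_J\mu,\delta_i)_v$ equals $(t_v-e_J,\delta_i)_v$ for $v\in S_l$. Outside $S_l$ it vanishes, except possibly at the single prime dividing $\lambda-e_J\mu$. By \eqref{eq:zero} and the reciprocity law, it vanishes there too.

Since $f_i$ has even degree, $f_i(t_l)$ equals $\prod_{J\ni i}(\lambda-e_J\mu)$ up to a square. So $(f_i(t_l),\delta_i)_v$ equals $(f_i(t_v),\delta_i)_v$ for $v\in S_l$, and vanishes for $v\notin S_l$. Construct $t'_l$ in the same way from the points $t'_v$. By \eqref{eq:ratio}, and because $t_v=t'_v$ for $v\in S_l\setminus S$,
$$\big(f_i(t_l)/f_i(t'_l),\,\delta_i\big)_v=
\begin{cases}\mathbf 1_{J_{v,l}}(i)&\text{if } v\in S,\\ 0&\text{if } v\notin S.\end{cases}$$
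Summing over $l$ and using (B) gives \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:two}
For every number field $k$ and every $r\geq1$,
$$\lceil r/2\rceil\ \leq\ \ad_k\big((\Zz/2\Zz)^r\big)\ \leq\ \lceil r/2\rceil+2\log_2r .$$
The upper bound is achieved by a family defined over $\Qq$ whose base is an open subset of an affine space.
\end{corollary}

\begin{proof}
The lower bound is corollary \ref{cor:G}. For $r<8$ the upper bound is at least $r$, and the Kummer family suffices.

Let $r\geq8$ and $s=\lfloor r/2\rfloor$, so that $h=\lfloor\log_2r\rfloor$. Introduce variables $z_1,\ldots,z_s$, and one more variable $z_0$ if $r$ is odd. Consider the family obtained by extracting the square roots of
$$z_1,\ g_1-z_1,\ \ldots,\ z_s,\ g_s-z_s\quad(\text{and } z_0),$$
over the open set where these $r$ functions are invertible. It has $\lceil r/2\rceil+2h$ parameters.

Let $L$ be a number field and let $a_1,b_1,\ldots,a_s,b_s$ (and $a_0$) be elements of $L^\times$. Specialize the variables $T_l,T'_l$ as in proposition \ref{prop:represent}. Each smooth conic $a_ix^2+b_iy^2=g_i$ then has an $L$-point, hence has one $(x_i,y_i)$ with $x_iy_i\neq0$. Put $z_i=a_ix_i^2$ (and $z_0=a_0$), so that $g_i-z_i=b_iy_i^2$. The specialization at this point has the prescribed $r$ square classes.
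\end{proof}

\end{document}
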